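# A SHORT PROOF THAT THE PROJECTIVE HULL OF A STABLE CURVE IS ANALYTIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey, Lawson and Wermer proved that if $\gamma\subset\mathbf P^n$ is a stable real analytic curve, then its projective hull $\widehat\gamma$ is a complex analytic curve away from $\gamma$. We give a short proof which treats all $n$ at once. A dimension count shows that a suitable coordinate generates an ideal of finite codimension in the uniform algebra of a piece of $\widehat\gamma$. That piece is then cut out by the characteristic polynomials of finite matrices. The only result on hulls that we quote is Rossi's local maximum principle for polynomial hulls. The same count also gives the finiteness theorem of Harvey, Lawson and Wermer, in every dimension.

## §1. Introduction.

Write $\|f\|_X=\sup_X|f|$. A point $x$ lies in the **polynomial hull** of a compact set $X\subset\mathbf C^n$ when
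$$|p(x)|\le\|p\|_X\qquad\text{for every polynomial }p.\tag{1.1}$$
Harvey and Lawson [5] carried this notion over to projective space. For a homogeneous polynomial $P$ of degree $d$ on $\mathbf C^{n+1}$ and a point $x=[Z]$, put $\|P(x)\|=|P(Z)|/|Z|^d$. The **projective hull** $\widehat X$ of a compact set $X\subset\mathbf P^n$ consists of the points $x$ admitting a constant $C_x$ with
$$\|P(x)\|\le C_x^d\,\sup_X\|P\|\qquad\text{for every such }P\text{ and every }d\ge1.\tag{1.2}$$

Suppose a linear form $\ell$ has no zero on $X$, and identify $\{\ell\neq0\}$ with $\mathbf C^n$. The polynomials of degree $\le d$ on this chart are the quotients $p=P/\ell^d$, and $\|P\|=|p|\,\|\ell\|^d$ pointwise. So for $x\in\mathbf C^n$, condition (1.2) amounts to the existence of a constant $M_x$ with
$$|p(x)|\le M_x^d\,\|p\|_X\qquad\text{whenever }\deg p\le d,\ d\ge1.\tag{1.3}$$
Moreover, on a compact subset of the chart a bound for $C_x$ gives a bound for $M_x$. For $M\ge1$, let $\widehat X_M\subset\mathbf C^n$ be the set where (1.3) holds with $M_x=M$. It is compact and polynomially convex.

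Throughout, $\gamma$ is a finite union of real analytic closed curves, and a *1-dimensional subvariety* is one which is empty or of pure dimension one. The following analogue of Wermer's theorem [11] on polynomial hulls was proposed by Harvey and Lawson.

**Conjecture 1.1.** *For any such $\gamma\subset\mathbf P^n$, the set $\widehat\gamma-\gamma$ is a 1-dimensional complex analytic subvariety of $\mathbf P^n-\gamma$.*

Harvey, Lawson and Wermer [6] proved two theorems in this direction, and we reprove both. They state the first for $n=2$.

**Theorem 1.1.** *Suppose $\gamma\subset\mathbf C^n$ and $M\ge1$, and let $z$ be an affine function on $\mathbf C^n$. For almost every $\lambda\in\mathbf C$ the set $\widehat\gamma_M\cap\{z=\lambda\}$ is finite, and the set $\widehat\gamma\cap\{z=\lambda\}$ is countable.*

One calls $\gamma$ **stable** if a single constant $C$ serves in (1.2) at all points of $\widehat\gamma$. The main result of [6] is the stable case of the conjecture.

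**Theorem 1.2.** *If $\gamma\subset\mathbf P^n$ is stable, then $\widehat\gamma-\gamma$ is a 1-dimensional complex analytic subvariety of $\mathbf P^n-\gamma$.*

The same conclusion is reached in [5, Thm. 12.9] under a finite area hypothesis, and in [12] for closed hulls lying in a Stein domain. The only earlier proof of Theorem 1.2 known to us is that of [6]. For $n=2$ it combines Theorem 1.1 with four further results:

- the pluripolarity of $\widehat\gamma$;
- the local maximum principle for projective hulls [5, Thm. 12.8], proved there with positive currents;
- the structure theorem for maximum modulus algebras [1, Thm. 11.8];
- the theory of polynomial hulls of curves, used at the branch points.

Higher dimensions are then reached by induction, using a theorem on the Hausdorff dimension of $\widehat\gamma$.

Our proof of Theorem 1.2 quotes none of these results and does not use Theorem 1.1. Beyond elementary functional analysis and complex analysis, it needs only Rossi's principle, which is stated in §4.

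Several ingredients are borrowed, although we prove them here. Lemma 2.1 is Bishop's dimension count [2], as adapted in [6, Lemmas 2.2 and 2.8], and our proof of Theorem 1.1 condenses the argument given there. The passage from finite codimension to analytic structure is an old idea in Banach algebras; see Gleason [4] and compare Gamelin [3]. The description of $\widehat\gamma$ in homogeneous coordinates comes from [5, §5].

The step we believe to be new is Theorem 3.1. In Bishop's count the powers of a second coordinate may be replaced by *arbitrary* polynomials without changing the rate of decay. Applied to a well-conditioned basis modulo $z$, the count bounds the codimension of the ideal generated by $z$.

## §2. The Finiteness Theorem.

In this section and the next we fix $\gamma\subset\mathbf C^n$, a number $M\ge1$, and an affine function $z$.

**Lemma 2.1.** *There are constants $B>0$ and $0<r<1$, depending only on $\gamma$, $M$ and $z$, with the following property. Given any polynomials $p_1,\dots,p_k$, there is a constant $c$ such that for each $d\ge1$ some combination*
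$$F_d=\sum_{i=0}^d\sum_{j=1}^k c_{ij}\,z^ip_j\qquad\text{with}\quad\max_{i,j}|c_{ij}|=1$$
*satisfies*
$$|F_d|\le c\,(Br^k)^d\qquad\text{on }\widehat\gamma_M.\tag{2.1}$$

**Proof.** Since $\gamma$ is compact and real analytic, it is covered by sets $\varphi_\nu(\{|t|\le\frac12\})$, $\nu=1,\dots,N$, where each $\varphi_\nu$ is a holomorphic map from a neighborhood of the closed unit disk into $\mathbf C^n$. Let $\Sigma$ be the union of the images of the closed unit disk, and put $R=\|z\|_\Sigma$.

Require every $F_d\circ\varphi_\nu$ to vanish at $0$ to order at least $s=\lfloor kd/N\rfloor$. This imposes at most $kd$ homogeneous linear conditions on $k(d+1)$ unknowns, so there is a solution with $\max|c_{ij}|=1$. By the Schwarz lemma,
$$\|F_d\|_\gamma\le2^{-s}\|F_d\|_\Sigma\le2^{1-kd/N}(1+R)^d\sum_j\|p_j\|_\Sigma.$$
If all $p_j$ have degree $\le e$, then $|F_d|\le M^{d+e}\|F_d\|_\gamma$ on $\widehat\gamma_M$. So (2.1) holds with $B=M(1+R)$ and $r=2^{-1/N}$. ∎

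**Lemma 2.2.** *Let $w$ be a second affine function. The image of $\widehat\gamma_M$ under $(z,w)$ is not a neighborhood of $0$ in $\mathbf C^2$.*

**Proof.** Suppose the image contains the closed bidisk of radius $\epsilon\in(0,1]$ about $0$. Take $p_j=w^{j-1}$ in Lemma 2.1. Cauchy's inequalities give $\epsilon^{d+k}\le c\,(Br^k)^d$ for all $d$. Hence $\epsilon\le Br^k$, which is false for large $k$. ∎

The rest of this section is not needed for Theorem 1.2.

**Proof of Theorem 1.1.** On an infinite set some coordinate takes infinitely many values. So fix a coordinate $w$ and a disk $D\subset\mathbf C$, and let $\Lambda$ be the set of $\lambda\in D$ for which $w$ takes infinitely many values on $\widehat\gamma_M\cap\{z=\lambda\}$. We must show that $\Lambda$ has measure zero.

Fix $k$, take $p_j=w^{j-1}$ in Lemma 2.1, and write $F_d=\sum_jG_{d,j}(z)w^{j-1}$. Let $G_d$ be one of the $G_{d,j}$ having a coefficient of modulus one. For $\lambda\in\Lambda$, evaluate (2.1) at $k$ fixed points of the fibre where the values of $w$ are distinct. Inverting the Vandermonde matrix gives $|G_d(\lambda)|\le c_\lambda(Br^k)^d$, with $c_\lambda$ independent of $d$. Thus
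$$\liminf_{d\to\infty}|G_d|^{-1/d}\ge(Br^k)^{-1}\qquad\text{on }\Lambda.\tag{2.2}$$

Now factor $G_d(\lambda)=\kappa\prod_i(\lambda-\alpha_i)$. There are at most $d$ roots, and $|\kappa|\prod_i(1+|\alpha_i|)\ge1$ because one coefficient has modulus one. By the inequality of arithmetic and geometric means,
$$|G_d(\lambda)|^{-1/d}\le\Big(\prod_i\frac{1+|\alpha_i|}{|\lambda-\alpha_i|}\Big)^{1/d}\le1+\frac1d\sum_i\frac{1+|\alpha_i|}{|\lambda-\alpha_i|}.$$
The area integral of $(1+|\alpha|)/|\lambda-\alpha|$ over $D$ is bounded independently of $\alpha\in\mathbf C$. Hence $\int_D|G_d|^{-1/d}\le I$, where $I$ depends only on $D$.

By (2.2) and Fatou's lemma, $\Lambda$ has outer measure at most $IBr^k$. Letting $k\to\infty$ proves the first assertion. The second follows by taking the union over $M=1,2,\dots$. ∎

## §3. The Codimension Theorem.

Let $X$ be a non-empty compact subset of $\widehat\gamma_M$, and let $A$ be the closure of the polynomials in $C(X)$. Assume that
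$$\|p\|_X\le\|zp\|_X\qquad\text{for every polynomial }p.\tag{3.1}$$
This inequality extends to $A$. Hence multiplication by $z$ is injective on $A$, and the ideal $zA$ is closed.

**Theorem 3.1.** *Under these hypotheses $A/zA$ is finite-dimensional.*

**Proof.** Suppose that $\dim A/zA\ge k$. The classes of polynomials are dense in $A/zA$, so they contain a subspace $V$ of dimension $k$. Give $V$ the quotient norm. Choose an Auerbach basis of $V$, that is, unit vectors $v_1,\dots,v_k$ maximizing $|\det(v_1,\dots,v_k)|$. Cramer's rule shows that $\max_j|c_j|\le\|\sum_jc_jv_j\|$ for all scalars $c_j$.

The polynomial multiples of $z$ are dense in $zA$, so $v_j$ is the class of a polynomial $p_j$ with $\|p_j\|_X\le2$. We then have
$$\max_j|c_j|\le\Big\|\sum_jc_jp_j+zf\Big\|_X\qquad\text{for all }c_j\in\mathbf C,\ f\in A.\tag{3.2}$$

Apply Lemma 2.1 to these $p_j$. With the coefficients $c_{ij}$ of $F_d$, define
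$$f_{d+1}=0,\qquad f_i=\sum_jc_{ij}p_j+zf_{i+1}\quad(0\le i\le d),$$
so that $f_0=F_d$. By (3.2), $\max_j|c_{ij}|\le\|f_i\|_X$. Therefore, by (3.1),
$$\|f_{i+1}\|_X\le\|zf_{i+1}\|_X=\Big\|f_i-\sum_jc_{ij}p_j\Big\|_X\le(2k+1)\|f_i\|_X.$$
It follows that
$$1=\max_{i,j}|c_{ij}|\le(2k+1)^d\|F_d\|_X\le c\,\big((2k+1)Br^k\big)^d.$$
Letting $d\to\infty$ gives $(2k+1)Br^k\ge1$. Since $B$ and $r<1$ depend neither on $k$ nor on the $p_j$, this bounds $k$. ∎

**Corollary 3.1.** *Suppose in addition that $X$ is polynomially convex. Then for all small $\epsilon>0$ the set $X\cap\{|z|<\epsilon\}$ is a 1-dimensional subvariety of $\{|z|<\epsilon\}$.*

**Proof.** Write $A=zA\oplus E$ with $E$ finite-dimensional. The operator
$$A\oplus E\longrightarrow A,\qquad(f,e)\longmapsto(z-\lambda)f+e,$$
is invertible for $\lambda=0$. It is therefore invertible on a disk $|\lambda|<\epsilon$, and its inverse is holomorphic in $\lambda$. For these $\lambda$ it identifies $E$ with the algebra $A_\lambda=A/(z-\lambda)A$. Multiplication by a polynomial $p$ on $A_\lambda$ becomes an endomorphism $T_p(\lambda)$ of $E$, which is linear in $p$ and holomorphic in $\lambda$.

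A number $t$ is an eigenvalue of $T_p(\lambda)$ exactly when $p-t$ is not invertible in $A_\lambda$, that is, when some character of $A_\lambda$ sends $p$ to $t$. Since $X$ is polynomially convex, the characters of $A$ are the evaluations at points of $X$. Those of $A_\lambda$ are thus the evaluations at points of $X_\lambda=X\cap\{z=\lambda\}$. Hence
$$p(X_\lambda)=\{t:\det(t-T_p(\lambda))=0\}.\tag{3.3}$$

Taking for $p$ the coordinate functions, we see that $X_\lambda$ is finite. So if $y\notin X_\lambda$, there is a linear form $p$ with $p(y)\notin p(X_\lambda)$. Consequently a point $y$ with $|z(y)|<\epsilon$ belongs to $X$ if and only if
$$\det\big(p(y)-T_p(z(y))\big)=0\qquad\text{for every linear form }p.$$
Expanding in the coefficients of $p$ turns this into finitely many holomorphic equations in $y$. The variety they define has dimension at most one, because $z$ has finite fibres on it.

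It remains to exclude isolated points. Given $y\in X_\lambda$, choose $p$ injective on $X_\lambda$, and let $\lambda_\nu\to\lambda$ with $\lambda_\nu\ne\lambda$. By (3.3) and the continuity of roots, there are points $y_\nu\in X_{\lambda_\nu}$ with $p(y_\nu)\to p(y)$. The only possible limit point of this sequence in the compact set $X$ is $y$. So $y_\nu\to y$, while $y_\nu\neq y$. ∎

**Note 3.1.** Let $X=\widehat\gamma_1$ be the polynomial hull of $\gamma$. For $x\in X-\gamma$, choose $z$ with $z(x)=0$ and $|z|\ge1$ on $\gamma$. Then (3.1) is immediate, so Corollary 3.1 already gives Wermer's theorem that $X-\gamma$ is a 1-dimensional subvariety of $\mathbf C^n-\gamma$.

## §4. The Analyticity Theorem.

Now let $\gamma\subset\mathbf P^n$ be stable, with constant $C$. Then $\widehat\gamma$ is defined by the closed conditions (1.2) with $C_x=C$, so it is compact. Fix $x\in\widehat\gamma-\gamma$. We shall show that a neighborhood of $x$ in $\widehat\gamma$ satisfies the hypotheses of Corollary 3.1.

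**Lemma 4.1.** *There are linear forms $a,b$ on $\mathbf C^{n+1}$, with no common zero on $\widehat\gamma$, such that $a(x)=0$ and $|a|>|b|>0$ on $\gamma$.*

**Proof.** The forms vanishing at a given point of $\gamma$ have real codimension two, both among all forms and among those vanishing at $x$. As the point runs over $\gamma$, they sweep out a set of measure zero in either space. So we can choose forms $a_0,b_0$ without zeros on $\gamma$ such that $a_0(x)=0\ne b_0(x)$. For the same reason, $\widehat\gamma$ is a finite union of compact sets $Y$, each lying in a chart $\{\ell\ne0\}$ which contains $\gamma$.

For each such $Y$, the pairs $(a,b)$ with no common zero on $Y$ form an open set. This set is also dense. Indeed, stability gives $Y\subset\widehat\gamma_M$ in the chart $\{\ell\neq0\}$, for some $M$. Given any pair $(a,b)$, apply Lemma 2.2 to $a/\ell$ and $b/\ell$. It yields arbitrarily small $s,t\in\mathbf C$ such that $a-s\ell$ and $b-t\ell$ have no common zero on $Y$.

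Hence there is a pair $(a_1,b)$, as close as we like to $(a_0,b_0)$, with no common zero on $\widehat\gamma$. Put $a=a_1-(a_1/b)(x)\,b$. Then $a(x)=0$, and $a,b$ still have no common zero on $\widehat\gamma$. Since $(a,b)$ is close to $(a_0,b_0)$, neither form has a zero on $\gamma$. Finally, multiply $a$ by a large constant. ∎

We now work in the chart $\mathbf C^n=\{b\ne0\}$, which contains $\gamma$, and set
$$z=a/b,\qquad X=\widehat\gamma\cap\{|a|\le|b|\}.$$
The set $X$ is compact. It lies in the chart because $a$ and $b$ have no common zero on $\widehat\gamma$. By stability, $X\subset\widehat\gamma_M$ for some $M$. Since $\widehat\gamma_M\subset\widehat\gamma$, it follows that
$$X=\widehat\gamma_M\cap\{|z|\le1\}.\tag{4.1}$$
In particular $X$ is polynomially convex.

To verify (3.1) we use the following classical theorem of Rossi [9]. See [8] or [10, §2.1] for a short proof, and [7, Thm. 1.1] for this formulation.

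**Local Maximum Principle.** *Let $S\subset\mathbf C^m$ be compact, with polynomial hull $H$. Let $U$ be an open set disjoint from $S$, and let $f$ be holomorphic on a neighborhood of $\overline U$. Then $|f|\le\|f\|_{H\cap\partial U}$ on $H\cap U$.*

**Lemma 4.2.** *Every polynomial $p$ on the chart satisfies $\|p\|_X\le\|zp\|_X$.*

**Proof.** Let $S=\{Z\in\mathbf C^{n+1}:|Z|=1,\ [Z]\in\gamma\}$, and let $H$ be its polynomial hull. We first check that
$$\widehat\gamma=\{[Z]:Z\in H,\ Z\ne0\}.\tag{4.2}$$
If $0\neq Z\in H$, then (1.2) holds at $[Z]$ with constant $1/|Z|$. Conversely, represent a point of $\widehat\gamma$ by a vector $Z$ with $|Z|=1/(2C)$. Since $S$ is invariant under multiplication by $e^{i\theta}$, the homogeneous parts $P_d$ of any polynomial $P$ satisfy $\|P_d\|_S\le\|P\|_S$. Thus (1.2) gives
$$|P(Z)|\le\sum_{d\ge0}2^{-d}\|P_d\|_S\le2\|P\|_S.$$
Applying this to the powers of $P$ removes the factor $2$. So $Z\in H$, and (4.2) holds.

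Now let $y\in X$. We must show that $|p(y)|\le\|zp\|_X$. This is clear if $|z(y)|=1$, so assume $|z(y)|<1$. Write $y=[W]$ with $W\in H$, and note that $b(W)\ne0$. For $0<\eta<|b(W)|$ and an integer $m\ge1$, set
$$U=\{Z:|a(Z)|<|b(Z)|,\ |b(Z)|>\eta\},\qquad f(Z)=b(Z)\,p([Z])^m.$$
Then $U$ contains $W$ and misses $S$, and $f$ is holomorphic on $\{b\neq0\}\supset\overline U$.

By (4.2), each point of $H\cap\partial U$ lies over $X$, and at such a point either $|z|=1$ or $|b|=\eta$. The Local Maximum Principle therefore gives
$$|b(W)|\,|p(y)|^m\le\max\big\{\|b\|_H\,\|zp\|_X^m,\ \ \eta\,\|p\|_X^m\big\}.$$
Let $\eta\to0$. Then take $m$th roots and let $m\to\infty$. ∎

**Proof of Theorem 1.2.** By (4.1) and Lemma 4.2, Corollary 3.1 applies to $X$. For small $\epsilon<1$ the open set $\{|z|<\epsilon\}$ contains $x$ and misses $\gamma$, and in this open set $\widehat\gamma$ coincides with $X$. So $\widehat\gamma$ is a 1-dimensional subvariety near each point $x\in\widehat\gamma-\gamma$. Since $\widehat\gamma$ is closed, the theorem follows. ∎
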